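\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DF}{\mathrm{D}F}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{\epsilon}}

\begin{document}

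\title[A short proof of cut-off for underdamped Langevin dynamics]{A short proof of the cut-off phenomenon for the underdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Ramil and Seo proved that the underdamped Langevin dynamics with a stable, possibly non-gradient, force has a cut-off in total variation as the noise vanishes, and they determined when the cut-off has a profile. We give a short and self-contained proof of these results. One change of measure over the whole time interval compares the process with its linearization along the zero-noise trajectory, at an entropy cost computed under the Gaussian law. This avoids both the moment estimates on the linearization error and the small-time analysis of the degenerate covariance. The proof also removes the growth assumption on the force and gives a rate for the Gaussian approximation of the stationary measure.
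\end{abstract}

\maketitle

\section{Introduction}

\subsection{Underdamped Langevin dynamics}

Consider a system of unit masses subject to a force $-F$, to a friction $\gamma>0$ and to a heat bath. Its position and momentum $X_t^\epsilon=(q_t^\epsilon,p_t^\epsilon)\in\R^d\times\R^d$ solve
\begin{equation}\label{eq:uld}
\begin{cases}
\dd q_t^\epsilon=p_t^\epsilon\,\dd t\;,\\
\dd p_t^\epsilon=-F(q_t^\epsilon)\,\dd t-\gamma p_t^\epsilon\,\dd t+\sqrt{2\epsilon}\,\dd B_t\;,
\end{cases}
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$ and $\epsilon>0$ is proportional to the temperature. Since this dynamics is used to sample its stationary measure $\mu_\epsilon$, one wants to know how long it takes to come close to $\mu_\epsilon$ when $\epsilon$ is small. Two features complicate the question. The noise acts on the momentum alone, and there is in general no formula for $\mu_\epsilon$ unless $F$ is a gradient.

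\subsection{Cut-off phenomenon}

We write $\TV(\pi,\pi')=\sup_E|\pi(E)-\pi'(E)|$, the supremum being over measurable sets. A random vector appearing in $\TV$ stands for its law.

\begin{defn}\label{def:cutoff}
Let $t^\epsilon\to\infty$ as $\epsilon\to0$, and set $d_\epsilon(w)=\TV(X^\epsilon_{t^\epsilon+w},\mu_\epsilon)$. There is a \emph{cut-off} at time $t^\epsilon$, with a window of order one, if
\[
\lim_{w\to+\infty}\limsup_{\epsilon\to0}d_\epsilon(w)=0
\qquad\text{and}\qquad
\lim_{w\to-\infty}\liminf_{\epsilon\to0}d_\epsilon(w)=1\;.
\]
It is a \emph{profile cut-off} if, in addition, $\Lambda(w)=\lim_{\epsilon\to0}d_\epsilon(w)$ exists for every $w\in\R$.
\end{defn}

The notion comes from card shuffling \cite{AD}. For small Brownian perturbations of a dynamical system, that is, for the overdamped Langevin dynamics, it was established by Barrera and Jara \cite{BJ16,BJ}. Related results cover layered stable noise \cite{BHP} and density dependent jump processes \cite{BBL}. The cut-off for \eqref{eq:uld} is due to Lee, Ramil and Seo \cite{LRS}, whose proof is the only one we know of.

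\subsection{Earlier proofs for the Langevin dynamics}

Both \cite{BJ} and \cite{LRS} compare $X_t^\epsilon$ with the Gaussian vector $Z_t^\epsilon$ obtained by linearizing the equation along the zero-noise trajectory. They first bound the moments of $X_t^\epsilon-Z_t^\epsilon$, and then use a vanishing time interval at the end to turn this into a bound in total variation.

For \eqref{eq:uld}, that scheme meets three obstacles. First, the drift is not contracting, so the moment bound requires a quadratic Gronwall inequality and moments of high order \cite[Section 5]{LRS}. Second, the covariance of $Z_t^\epsilon$ is singular to first order at $t=0$, so it has to be expanded to third order \cite[Section 6]{LRS}. Third, Girsanov's theorem is applied on the last interval with expectations taken under the nonlinear dynamics, and these are controlled by exponential moments and a growth condition on $\DF$ \cite[Section 7]{LRS}.

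None of these steps is needed below. The process $Z^\epsilon$ solves the nonlinear equation \eqref{eq:uld} exactly once $B$ is shifted by a drift of size $\sqrt\epsilon$. This is possible despite the degeneracy, because the nonlinearity and the noise enter the same line of \eqref{eq:uld}. The drift is a function of the Gaussian process, so its cost in relative entropy on $[0,t]$ is bounded by Gaussian fourth moments. This gives
\begin{equation}\label{eq:intro}
\TV(X_t^\epsilon,Z_t^\epsilon)\le C\sqrt{\epsilon t}\qquad\text{for all }t\ge0\;,
\end{equation}
which is small far beyond the mixing time, of order $\log(1/\epsilon)$.

Computing this entropy under the Gaussian law is an idea found in the work of Sanz-Alonso and Stuart \cite[Section 2]{SS}. They obtained a bound of order $\epsilon$ on a fixed time interval, for non-degenerate noise and a drift with polynomially growing second derivatives. Our contribution is to observe that a stopped version of their computation applies to \eqref{eq:uld}, that stability makes the bound linear in time, and that this is enough for the cut-off.

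The other ingredients are known, and we include their short proofs. The Lyapunov function in Section \ref{sec:lyap} is the classical one of \cite{MSH}, a variant of which is used in \cite{LRS}. The process $Z^\epsilon$, the final Gaussian computation and the averaging argument for $\mu_\epsilon$ follow \cite{BJ,LRS}. The asymptotics of the zero-noise trajectory are obtained by the Lyapunov--Perron method (cf.\ \cite[Chapter 13]{CL}), which replaces the linearization theorem invoked in \cite{BJ,LRS}. Apart from It\^o calculus and basic facts on differential equations, we rely only on Girsanov's theorem, Pinsker's inequality and the Krylov--Bogoliubov theorem.

\section{Model and Main Results}

\begin{notation*}
Points of $\R^{2d}$ are written $x=(q,p)$. The solution of \eqref{eq:uld} started at $x$ is $X_t^\epsilon(x)$, and $X_t(x)=(q_t(x),p_t(x))$ is the solution for $\epsilon=0$. We drop $x$ when it is fixed. For a matrix $\mathbb M$, we denote by $\mathbb M^\dagger$ its transpose and by $\|\mathbb M\|$ its operator norm. Constants $C$ depend only on the model, and constants $C(R)$ also on a radius $R>0$. They may change from line to line, and never depend on $\epsilon$ or $t$.
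\end{notation*}

\subsection{Stability of the zero-noise dynamics}

The following condition, introduced in \cite{LRS}, is in force throughout.

\begin{assumption}\label{ass}
The field $F\in\mathcal C^2(\R^d,\R^d)$ has the form $F=\nabla U+\ell$ with $U\in\mathcal C^2(\R^d,[0,\infty))$, and there are $\alpha>0$ and $\beta\in(0,\gamma)$ such that
\begin{equation}\label{eq:ass}
\langle F(q),q\rangle\ge\alpha\big(|q|^2+U(q)\big)+\frac{|\ell(q)|^2}{\beta^2}\qquad\text{for all }q\in\R^d\;.
\end{equation}
\end{assumption}

At $q=0$, \eqref{eq:ass} forces $U(0)=0$ and $\ell(0)=0$. Thus $0$ minimizes $U$, so that $\nabla U(0)=0$ and $F(0)=0$.

\begin{thm}\label{thm:stab}
There is $\lambda>0$ such that $|X_t(x)|^2\le C(|x|^2+U(q))\,e^{-2\lambda t}$ for all $x\in\R^{2d}$ and $t\ge0$.
\end{thm}

\subsection{Thermalization}

\subsubsection*{Stationary measure}

Set
\[
\A(q)=\begin{pmatrix}0&\I_d\\-\DF(q)&-\gamma\I_d\end{pmatrix}\;,\qquad
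\A=\A(0)\;,\qquad
\J=\begin{pmatrix}0&0\\0&\I_d\end{pmatrix}\;.
\]
We check in Corollary \ref{cor:A} that the equation
\begin{equation}\label{eq:Sigma}
\A\Sigma+\Sigma\A^\dagger=-\J
\end{equation}
has exactly one solution $\Sigma$, which is symmetric and positive definite.

\begin{thm}\label{thm:stat}
For every $\epsilon>0$, the dynamics \eqref{eq:uld} has exactly one stationary probability measure $\mu_\epsilon$. For $\epsilon\in(0,1/2]$,
\[
\TV\big(\mu_\epsilon,\N(0,2\epsilon\Sigma)\big)\le C\sqrt{\epsilon\log(1/\epsilon)}\;.
\]
\end{thm}

\subsubsection*{Cut-off phenomenon}

The mixing time is the time at which $X_t(x)$ reaches the scale $\sqrt\epsilon$. It is read from the next lemma.

\begin{lem}\label{lem:asym}
Let $x\ne0$ and $\tau\ge0$. There are $\eta>0$, integers $\nu\ge0$ and $1\le m\le2d$, real numbers $\theta_1,\dots,\theta_m$ and linearly independent vectors $v_1,\dots,v_m\in\mathbb C^{2d}$ such that
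\begin{equation}\label{eq:asym}
X_{t+\tau}(x)=t^\nu e^{-\eta t}\Big(\sum_{k=1}^m e^{i\theta_kt}v_k+o(1)\Big)\qquad\text{as }t\to\infty\;.
\end{equation}
\end{lem}

Given $x\neq0$, fix any choice of $\tau,\eta,\nu,\theta_k,v_k$ with these properties, and define
\begin{gather*}
\tmix=\frac1{2\eta}\log\frac1{2\epsilon}+\frac\nu\eta\log\log\frac1{2\epsilon}+\tau\;,\\
\rho(t)=\Big|\Sigma^{-1/2}\sum_{k=1}^m e^{i\theta_kt}v_k\Big|\;,\qquad
\Psi(z)=\sqrt{\frac2\pi}\int_0^{z/2}e^{-u^2/2}\,\dd u\;.
\end{gather*}
The function $\Psi$ is Lipschitz and strictly increasing on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi(\infty)=1$. The two main results are those of \cite[Theorems 2.11 and 2.12]{LRS}.

\begin{thm}\label{thm:cutoff}
For every $x\ne0$, the process $X^\epsilon(x)$ has a cut-off at time $\tmix$ with a window of order one:
\[
\lim_{w\to\infty}\limsup_{\epsilon\to0}\TV\big(X^\epsilon_{\tmix+w}(x),\mu_\epsilon\big)=0\;,\qquad
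\lim_{w\to\infty}\liminf_{\epsilon\to0}\TV\big(X^\epsilon_{\tmix-w}(x),\mu_\epsilon\big)=1\;.
\]
\end{thm}

\begin{thm}\label{thm:profile}
This cut-off is a profile cut-off if and only if $r=\lim_{t\to\infty}\rho(t)$ exists. In that case $r>0$, and the profile is
\begin{equation}\label{eq:profile}
\Lambda(w)=\Psi\big(r\,(2\eta)^{-\nu}e^{-\eta w}\big)\;.
\end{equation}
\end{thm}

\begin{rem}
The statements differ from those of \cite{LRS} in three respects.
\begin{enumerate}
\item \emph{Hypotheses and rate.} The cut-off is proved there for $F\in\mathcal C^3$ and $U\in\mathcal C^4$, under the additional condition $\|\DF(q)\|\le Ce^{C|q|^2}$. The convergence in Theorem \ref{thm:stat} is given there without a rate.
\item \emph{Frequencies.} The $\theta_k$ are placed there in $[0,2\pi)$. They are imaginary parts of eigenvalues of $\A$ and cannot be reduced modulo $2\pi$ in continuous time, so we allow all real values.
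\item \emph{Profile.} The profile printed there is \eqref{eq:profile} with $2\sqrt2$ in place of $r$. The factor $r$ is needed: for linear $F$ and fixed $\tau$, doubling $x$ doubles $r$ and leaves $\tmix$ unchanged. The same factor appears in the overdamped profile of \cite{BJ}.
\end{enumerate}
\end{rem}

\section{Lyapunov Function}\label{sec:lyap}

Define
\[
H(x)=\tfrac14|p|^2+\tfrac14|p+\gamma q|^2+U(q)\;.
\]
The first two terms form a positive definite quadratic form, so for some $\kappa\ge1$,
\begin{equation}\label{eq:Hequiv}
\kappa^{-1}\big(|x|^2+U(q)\big)\le H(x)\le\kappa\big(|x|^2+U(q)\big)\;.
\end{equation}

\begin{lem}\label{lem:H}
There is $\lambda>0$ such that, for all $\epsilon\ge0$ and $x\in\R^{2d}$, the solution of \eqref{eq:uld} is global and
\begin{equation}\label{eq:EH}
\E\big[H(X_t^\epsilon(x))\big]\le e^{-2\lambda t}H(x)+\frac{d\epsilon}{2\lambda}\qquad\text{for all }t\ge0\;.
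\end{equation}
\end{lem}

\begin{proof}
The generator is $\mathcal L=\langle p,\nabla_q\rangle-\langle F(q)+\gamma p,\nabla_p\rangle+\epsilon\Delta_p$. By \eqref{eq:ass} and the inequality $|\langle p,\ell\rangle|\le\frac{\beta^2}{2\gamma}|p|^2+\frac{\gamma}{2\beta^2}|\ell|^2$,
\begin{align*}
\mathcal LH&=-\frac\gamma2|p|^2-\langle p,\ell(q)\rangle-\frac\gamma2\langle F(q),q\rangle+d\epsilon\\
&\le-\frac{\gamma^2-\beta^2}{2\gamma}|p|^2-\frac{\alpha\gamma}2\big(|q|^2+U(q)\big)+d\epsilon\;.
\end{align*}
Hence $\mathcal LH\le-2\lambda H+d\epsilon$ for some $\lambda>0$, by \eqref{eq:Hequiv}. If $\zeta_n$ is the exit time from the ball of radius $n$, It\^o's formula gives
\[
\E\big[e^{2\lambda(t\wedge\zeta_n)}H(X^\epsilon_{t\wedge\zeta_n})\big]\le H(x)+\frac{d\epsilon}{2\lambda}e^{2\lambda t}\;.
\]
By \eqref{eq:Hequiv}, $\PP(\zeta_n\le t)\to0$ as $n\to\infty$. So there is no explosion, and Fatou's lemma yields \eqref{eq:EH}.
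\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $\epsilon=0$ in \eqref{eq:EH} and use \eqref{eq:Hequiv}.
\end{proof}

Since $U$ is $\mathcal C^2$ and vanishes at $0$ together with its gradient, Theorem \ref{thm:stab} implies
\begin{equation}\label{eq:decay}
|X_t(x)|\le C(R)\,|x|\,e^{-\lambda t}\qquad\text{for }|x|\le R\;.
\end{equation}

\begin{cor}\label{cor:A}
We have $\|e^{t\A}\|\le Ce^{-\lambda t}$ for $t\ge0$. The only solution of \eqref{eq:Sigma} is $\Sigma=\int_0^\infty e^{t\A}\J e^{t\A^\dagger}\dd t$, and it is positive definite.
\end{cor}

\begin{proof}
The derivative of the flow at the equilibrium is $e^{t\A}x=\lim_{h\to0}X_t(hx)/h$, so the bound follows from \eqref{eq:decay}. Integrating $\frac{\dd}{\dd t}(e^{t\A}\mathbb M e^{t\A^\dagger})$ over $[0,\infty)$ with $\mathbb M=\J$ shows that the integral solves \eqref{eq:Sigma}. Doing the same with any solution $\mathbb M$ gives uniqueness. If $\langle x,\Sigma x\rangle=0$, then $\J e^{t\A^\dagger}x$ vanishes identically. Its value and its derivative at $t=0$ are $(0,p)$ and $(0,q-\gamma p)$, so $x=0$.
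\end{proof}

\section{Approximation by a Gaussian Process}\label{sec:gauss}

This section is devoted to the following estimate.

\begin{prop}\label{prop:gauss}
For all $|x|\le R$, $t\ge0$ and $\epsilon>0$,
\[
\TV\big(X_t^\epsilon(x),\N(X_t(x),2\epsilon\Sigma)\big)\le C(R)\big(\sqrt{\epsilon t}+e^{-\lambda t}\big)\;.
\]
\end{prop}

Fix $x$ with $|x|\le R$, write $\A_t=\A(q_t(x))$, and define
\begin{equation}\label{eq:Y}
\dd Y_t=\A_tY_t\,\dd t+(0,\dd B_t)\;,\quad Y_0=0\;,\qquad Z_t^\epsilon=X_t+\sqrt{2\epsilon}\,Y_t\;.
\end{equation}
The vector $Y_t$ is centered Gaussian. If $\Sigma_t$ denotes its covariance matrix, then $Z_t^\epsilon$ has law $\N(X_t,2\epsilon\Sigma_t)$.

\subsection{Covariance matrix}

\begin{lem}\label{lem:cov}
For all $t\ge0$, we have $\|\Sigma_t-\Sigma\|\le C(R)e^{-\lambda t}$ and $\E[|Y_t|^4]\le C(R)$.
\end{lem}

\begin{proof}
By It\^o's formula, $\dot\Sigma_t=\A_t\Sigma_t+\Sigma_t\A_t^\dagger+\J$. By \eqref{eq:Sigma}, the difference $\Delta_t=\Sigma_t-\Sigma$ therefore solves
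\[
\dot\Delta_t=\A\Delta_t+\Delta_t\A^\dagger+(\A_t-\A)\Sigma_t+\Sigma_t(\A_t-\A)^\dagger\;,\qquad\Delta_0=-\Sigma\;.
\]
Since $\DF$ is locally Lipschitz, \eqref{eq:decay} gives $\|\A_t-\A\|\le C(R)e^{-\lambda t}$. Variation of constants and Corollary \ref{cor:A} then yield
\[
\|\Delta_t\|\le Ce^{-2\lambda t}+C(R)\int_0^te^{-2\lambda(t-s)}e^{-\lambda s}\big(1+\|\Delta_s\|\big)\,\dd s\;.
\]
Bounding $e^{-2\lambda(t-s)}$ by $1$, we get $\sup_t\|\Delta_t\|\le C(R)$ from Gronwall's lemma. Inserting this in the integral proves the first claim. The second follows from the Gaussian bound $\E[|Y_t|^4]\le3(\operatorname{tr}\Sigma_t)^2$.
\end{proof}

\subsection{Change of measure}

We now prove \eqref{eq:intro}. We use Pinsker's inequality \cite[Lemma 2.5]{Tsy}, which states that $2\,\TV(\PP,\Q)^2\le\E_\PP[\log(\dd\PP/\dd\Q)]$ for probability measures $\PP\ll\Q$.

\begin{lem}\label{lem:girsanov}
For all $t\ge0$ and $\epsilon>0$, we have $\TV(X_t^\epsilon,Z_t^\epsilon)\le C(R)\sqrt{\epsilon t}$. Moreover, the law of $Z_t^\epsilon$ is absolutely continuous with respect to that of $X_t^\epsilon$.
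\end{lem}

\begin{proof}
Write $Z_s^\epsilon=(\widetilde q_s,\widetilde p_s)$. By \eqref{eq:Y}, $\dd\widetilde q_s=\widetilde p_s\,\dd s$ and
\begin{equation}\label{eq:Z}
\dd\widetilde p_s=-\big[F(q_s)+\DF(q_s)(\widetilde q_s-q_s)\big]\dd s-\gamma\widetilde p_s\,\dd s+\sqrt{2\epsilon}\,\dd B_s\;.
\end{equation}
Let $\sigma=\inf\{s\ge0:\sqrt{2\epsilon}\,|Y_s|\ge1\}$ and
\[
u_s=\frac{F(\widetilde q_s)-F(q_s)-\DF(q_s)(\widetilde q_s-q_s)}{\sqrt{2\epsilon}}\,\mathbf 1_{\{s\le\sigma\}}\;.
\]
For $s\le\sigma$ we have $|q_s|\le C(R)$ and $|\widetilde q_s-q_s|\le\sqrt{2\epsilon}\,|Y_s|\le1$. Hence $u$ is bounded, and by Taylor's formula
\begin{equation}\label{eq:u}
|u_s|\le C(R)\sqrt\epsilon\,|Y_s|^2\;.
\end{equation}
As $u$ is bounded and progressively measurable, Girsanov's theorem \cite[Section 3.5]{KS} says that $W_s=B_s+\int_0^su_h\,\dd h$, $s\le t$, is a Brownian motion under the probability measure $\Q$ given by
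\[
\frac{\dd\Q}{\dd\PP}=\exp\Big(-\int_0^t\langle u_s,\dd B_s\rangle-\frac12\int_0^t|u_s|^2\,\dd s\Big)\;.
\]

Let $\widehat X$ be the solution of \eqref{eq:uld} started at $x$ and driven by $W$ in place of $B$. The law of $\widehat X_t$ under $\Q$ is that of $X_t^\epsilon$ under $\PP$. By \eqref{eq:Z} and the choice of $u$, the process $Z^\epsilon$ solves the same equation as $\widehat X$ up to time $t\wedge\sigma$. Since $F$ is locally Lipschitz, $Z_t^\epsilon=\widehat X_t$ on $\{\sigma>t\}$. Therefore
\begin{equation}\label{eq:split}
\TV(X_t^\epsilon,Z_t^\epsilon)\le\TV(\PP,\Q)+\PP(\sigma\le t)\;.
\end{equation}
By Pinsker's inequality, \eqref{eq:u} and Lemma \ref{lem:cov},
\[
2\,\TV(\PP,\Q)^2\le\E\Big[\log\frac{\dd\PP}{\dd\Q}\Big]=\frac12\int_0^t\E\big[|u_s|^2\big]\,\dd s\le C(R)\,\epsilon t\;.
\]
By It\^o's formula and the same lemma,
\[
\frac{\PP(\sigma\le t)}{2\epsilon}\le\E\big[|Y_{t\wedge\sigma}|^2\big]\le\int_0^t\big(2\|\A_s\|\,\E[|Y_s|^2]+d\big)\,\dd s\le C(R)\,t\;.
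\]
The right-hand side of \eqref{eq:split} is thus at most $C(R)(\sqrt{\epsilon t}+\epsilon t)$. This proves the first claim when $\epsilon t\le1$, and that claim is trivial otherwise.

For the second claim, let $E$ be a Borel set with $\PP(X_t^\epsilon\in E)=0$. Then $\{\widehat X_t\in E\}$ is null for $\Q$, hence for $\PP$, so that $\PP(Z_t^\epsilon\in E)\le\PP(\sigma\le t)$. This remains true if the threshold $1$ in the definition of $\sigma$ is replaced by any $K>0$. Letting $K\to\infty$ gives $\PP(Z_t^\epsilon\in E)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}

We recall two standard facts on Gaussian measures.

\begin{lem}\label{lem:TVgauss}
For $y\in\R^{2d}$, $\epsilon>0$ and any covariance matrix $\mathbb S$,
\begin{align}
\TV\big(\N(y,2\epsilon\Sigma),\N(0,2\epsilon\Sigma)\big)&=\Psi\big(|\Sigma^{-1/2}y|/\sqrt{2\epsilon}\big)\;,\label{eq:mean}\\
\TV\big(\N(y,2\epsilon\mathbb S),\N(y,2\epsilon\Sigma)\big)&\le C\|\mathbb S-\Sigma\|\;.\label{eq:var}
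\end{align}
\end{lem}

\begin{proof}
An affine change of variables reduces \eqref{eq:mean} to the distance between $\N(z,1)$ and $\N(0,1)$ with $z\ge0$. This distance is attained on $(z/2,\infty)$ and equals $\Psi(z)$.

For \eqref{eq:var} we may assume $\|\Sigma^{-1}\|\,\|\mathbb S-\Sigma\|\le1/2$. The eigenvalues $s_j$ of $\Sigma^{-1/2}\mathbb S\Sigma^{-1/2}$ then satisfy $|s_j-1|\le\|\Sigma^{-1}\|\,\|\mathbb S-\Sigma\|\le1/2$. The relative entropy of the first measure with respect to the second is $\frac12\sum_j(s_j-1-\log s_j)\le\frac12\sum_j(s_j-1)^2$, and Pinsker's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
By \eqref{eq:var} and Lemma \ref{lem:cov}, the law $\N(X_t,2\epsilon\Sigma_t)$ of $Z_t^\epsilon$ is within distance $C(R)e^{-\lambda t}$ of $\N(X_t,2\epsilon\Sigma)$. Combine this with Lemma \ref{lem:girsanov}.
\end{proof}

\section{Estimate of Total Variation Distance}\label{sec:tv}

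\subsection{Long-time behavior of the zero-noise dynamics}

\begin{proof}[Proof of Lemma \ref{lem:asym}]
Replacing $x$ by $X_\tau(x)$, which is nonzero because $0$ is an equilibrium, we may take $\tau=0$. In this proof the constants may depend on $x$. The trajectory is bounded, so by Taylor's formula
\[
\dot X_t=\A X_t+g_t\qquad\text{with}\qquad|g_t|\le C|X_t|^2\;.
\]
In particular $|\dot X_t|\le C|X_t|$, whence $|X_t|\ge|x|e^{-Ct}$. Together with \eqref{eq:decay}, this shows that
\[
a:=-\limsup_{t\to\infty}t^{-1}\log|X_t|\in[\lambda,\infty)\;.
\]
Choose $b\in(a,2a)$ such that no eigenvalue of $\A$ has real part $-b$. Since $b<2a$, we have $|g_t|\le Ce^{-bt}$.

Let $\Pi$ be the spectral projection of $\A$, acting on $\mathbb C^{2d}$, associated with the eigenvalues of real part greater than $-b$, and let $\Pi'=\I_{2d}-\Pi$. For some $\delta>0$ and all $s\ge0$,
\[
\|e^{s\A}\Pi'\|\le Ce^{-(b+\delta)s}\;,\qquad\|e^{-s\A}\Pi\|\le Ce^{(b-\delta)s}\;.
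\]
Hence $y=\Pi x+\int_0^\infty e^{-s\A}\Pi g_s\,\dd s$ is well defined and lies in the range of $\Pi$. Variation of constants gives
\begin{equation}\label{eq:LP}
X_t-e^{t\A}y=e^{t\A}\Pi'x+\int_0^te^{(t-s)\A}\Pi'g_s\,\dd s-\int_t^\infty e^{(t-s)\A}\Pi g_s\,\dd s=O(e^{-bt})\;.
\end{equation}
Since $b>a$, this forces $y\ne0$.

Let $y_z$ be the component of $y$ in the generalized eigenspace of the eigenvalue $z$. Then $e^{t\A}y$ is the finite sum
\[
e^{t\A}y=\sum_{z}\sum_{j\ge0}t^je^{zt}\,y_{z,j}\;,\qquad y_{z,j}=\frac1{j!}(\A-z\I_{2d})^jy_z\;.
\]
Among the pairs $(z,j)$ with $y_{z,j}\neq0$, keep those for which $\operatorname{Re}z$ is largest, and among these, those for which $j$ is largest. Write the remaining pairs as $(-\eta+i\theta_k,\nu)$, $1\le k\le m$, and call $v_k$ the corresponding vectors $y_{z,j}$. The $v_k$ are nonzero and lie in distinct generalized eigenspaces, so they are linearly independent. We have $\eta\ge\lambda$ by Corollary \ref{cor:A}, and $\eta<b$ because $y$ is in the range of $\Pi$. The discarded terms and the error in \eqref{eq:LP} are therefore $o(t^\nu e^{-\eta t})$, which proves \eqref{eq:asym}.
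\end{proof}

\subsection{Proof of Theorems \ref{thm:cutoff} and \ref{thm:profile}}

We use here Theorem \ref{thm:stat}, whose proof in Section \ref{sec:stat} depends only on Sections \ref{sec:lyap} and \ref{sec:gauss}.

\begin{thm}\label{thm:tv}
For all $|x|\le R$, $t\ge0$ and $\epsilon\in(0,1/2]$,
\[
\bigg|\TV\big(X_t^\epsilon(x),\mu_\epsilon\big)-\Psi\bigg(\frac{|\Sigma^{-1/2}X_t(x)|}{\sqrt{2\epsilon}}\bigg)\bigg|
\le C(R)\Big(\sqrt{\epsilon t}+e^{-\lambda t}+\sqrt{\epsilon\log(1/\epsilon)}\Big)\;.
\]
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:gauss}, Theorem \ref{thm:stat} and \eqref{eq:mean} by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cutoff} and \ref{thm:profile}]
Fix $w\in\R$, and put $L=\log\frac1{2\epsilon}$ and $s=\tmix+w-\tau$. As $\epsilon\to0$,
\[
\frac{s^\nu e^{-\eta s}}{\sqrt{2\epsilon}}=\Big(\frac sL\Big)^\nu e^{-\eta w}\longrightarrow(2\eta)^{-\nu}e^{-\eta w}\;.
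\]
The error in Theorem \ref{thm:tv} tends to $0$ at $t=\tmix+w$. Since $\rho$ is bounded and $\Psi$ is Lipschitz, \eqref{eq:asym} gives
\begin{equation}\label{eq:final}
\TV\big(X^\epsilon_{\tmix+w}(x),\mu_\epsilon\big)=\Psi\Big((2\eta)^{-\nu}e^{-\eta w}\rho(\tmix+w-\tau)\Big)+o(1)\;.
\end{equation}
By linear independence, the continuous function $(c_k)\mapsto|\Sigma^{-1/2}\sum_kc_kv_k|$ does not vanish on the torus $\{|c_1|=\dots=|c_m|=1\}$. So $\rho$ takes its values in a compact subset of $(0,\infty)$. Theorem \ref{thm:cutoff} now follows from \eqref{eq:final}, since $\Psi(0)=0$ and $\Psi(\infty)=1$.

If $\rho(t)\to r$, then $r>0$ and \eqref{eq:final} gives the profile \eqref{eq:profile}. Conversely, if there is a profile, the left-hand side of \eqref{eq:final} converges for $w=0$. As $\Psi$ is continuous and strictly increasing, $\rho(\tmix-\tau)$ converges as $\epsilon\to0$. The time $\tmix$ increases continuously to infinity as $\epsilon$ decreases to $0$, so $\rho$ has a limit at infinity.
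\end{proof}

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Fix $\epsilon>0$, and let $(P_t)_{t\ge0}$ be the transition semigroup of \eqref{eq:uld}.

\smallskip
\noindent\textbf{[Step 1]} Existence. For almost every Brownian path, \eqref{eq:uld} is an integral equation with locally Lipschitz coefficients whose solution from $x$ is global. Hence $X_t^\epsilon(x_n)\to X_t^\epsilon(x)$ almost surely when $x_n\to x$, that is, $P_t$ preserves bounded continuous functions. By \eqref{eq:Hequiv} and \eqref{eq:EH}, the family $(P_t(0,\cdot))_{t\ge0}$ is tight. The Krylov--Bogoliubov theorem \cite[Section 3.1]{DZ} states that a Markov semigroup with these two properties has a stationary probability measure.

\smallskip
\noindent\textbf{[Step 2]} Uniqueness. Let $\mu$ be stationary and $\mu(E)=0$. Then there is a point $x$ such that $P_n(x,E)=0$ for all integers $n\ge1$, and Lemma \ref{lem:girsanov} gives $\PP(Z_n^\epsilon\in E)=0$. For large $n$, the vector $Z_n^\epsilon$ has a positive density by Lemma \ref{lem:cov}. So $E$ is Lebesgue null. It follows that two stationary probability measures cannot be mutually singular.

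Now let $\xi$ be the difference of two stationary probability measures. Then $\xi^\pm=(\xi P_t)^\pm\le\xi^\pm P_t$, and equality holds because the total masses agree. Thus $\xi^+$ and $\xi^-$ are invariant, mutually singular and of equal mass, which is possible only if $\xi=0$.

\smallskip
\noindent\textbf{[Step 3]} Gaussian approximation. By stationarity, Markov's inequality, \eqref{eq:Hequiv} and \eqref{eq:EH},
\[
\mu_\epsilon(|x|>1)\le\int\min\Big\{1,\ \kappa e^{-2\lambda t}H(x)+\frac{\kappa d\epsilon}{2\lambda}\Big\}\,\mu_\epsilon(\dd x)\;.
\]
Letting $t\to\infty$, we get $\mu_\epsilon(|x|>1)\le C\epsilon$ by dominated convergence. For $|x|\le1$, Proposition \ref{prop:gauss}, \eqref{eq:mean} and \eqref{eq:decay} give
\[
\TV\big(P_t(x,\cdot),\N(0,2\epsilon\Sigma)\big)\le C\big(\sqrt{\epsilon t}+e^{-\lambda t}+\epsilon^{-1/2}e^{-\lambda t}\big)\;.
\]
Take $\epsilon\le1/2$ and $t=\lambda^{-1}\log(1/\epsilon)$. Since $\mu_\epsilon=\int P_t(x,\cdot)\,\mu_\epsilon(\dd x)$, we conclude that
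\[
\TV\big(\mu_\epsilon,\N(0,2\epsilon\Sigma)\big)\le\mu_\epsilon(|x|>1)+\sup_{|x|\le1}\TV\big(P_t(x,\cdot),\N(0,2\epsilon\Sigma)\big)\le C\sqrt{\epsilon\log(1/\epsilon)}\;.\qedhere
\]
\end{proof}

\end{document}
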